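\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Gn}{{\mathfrak n}}

\title{\textbf{Convex bodies that can be surrounded by their translates}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study Heesch's problem for translates of a convex body $K\subset\R^d$: how many layers of copies can be placed around $K$ if $K$ does not tile space? We prove that in every dimension not even one layer is possible. If the boundary of $K$ is covered by translates that overlap neither $K$ nor each other, then $K$ tiles $\R^d$ with a lattice. This is a local form of the theorem of Venkov and McMullen. We also prove a local theorem for homothetic copies. It extends Groemer's work on homothetic tilings by removing the lower bound on the ratios, and by replacing the upper bound with sublinear growth.
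\end{abstract}

\section{Introduction}

Suppose we try to tile $\R^d$ with copies of a body $K$, by first placing a layer of copies around $K$, then a layer around that one, and so on. If $K$ is not a tile, the attempt must fail at some stage. The largest number of layers that can be completed is the {\bf Heesch number} of $K$, and Heesch's problem \cite{Hee} asks which numbers can occur. The reader may consult Mann \cite{Man} for an overview. Convexity alone does not make the problem trivial: Heesch found a convex pentagon which can be surrounded by congruent copies but does not tile the plane. Ba\v{s}i\'c and Slivkov\'a \cite{BS} showed that finite Heesch numbers are unbounded as the dimension grows.

Here we allow only translations. In the plane, Beauquier and Nivat \cite{BN} proved that a polyomino without holes which can be surrounded by its translates is a tile. In $\R^3$ no fixed number of layers gives such a test for polycubes, because Demaine and Langerman \cite{DL} have shown that tiling by translates of one polycube is undecidable. It is therefore natural to ask what happens for convex bodies in higher dimensions.

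A convex body that tiles $\R^d$ by translations is called a {\bf parallelohedron}. Building on Minkowski \cite{Min}, Venkov \cite{Ven} and McMullen \cite{McM} characterized these bodies (see Theorem \ref{VM} below). Their conditions have since been derived from weaker hypotheses. Gravin, Robins and Shiryaev \cite{GRS} obtained the central symmetry of a polytope and of its facets from a tiling with multiplicity. Lev and Matolcsi \cite{LM} and Kolountzakis, Lev and Matolcsi \cite{KLM} obtained all of the conditions from a weak tiling, in which the translates are weighted by a positive measure. Each of these hypotheses concerns the whole of $\R^d$. Already for ordinary tilings, the proofs of central symmetry known to us use the tiling far away from $K$, for instance by counting facets in a large region (see \cite{Gru}).

We say that $K$ is {\bf surrounded} by the bodies $K_1,\dots,K_N$ if $K,K_1,\dots,K_N$ have pairwise disjoint interiors and
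\[
\partial K\subset K_1\cup\dots\cup K_N .
\]
This is weaker than the usual notion of a complete layer, since we do not ask that a neighborhood of $K$ be covered. Our main result is the following.

\begin{theorem}\label{main}
If a convex body $K\subset\R^d$ can be surrounded by translates of itself, then $K$ tiles $\R^d$ by translations, and it does so with a lattice.
\end{theorem}

Thus the translational Heesch number of a convex body is either $0$ or $\infty$, in every dimension. The new step in the proof is Lemma \ref{injection}, which compares two opposite facets using only the neighbors of $K$.

Theorem \ref{main} is false for {\bf homothets} $rK+t$ with $r>0$, even when all the ratios $r$ are arbitrarily close to $1$. An example is given in Section \ref{homothets}. On the other hand, Groemer's work \cite{Gro}, together with \cite{McM}, shows that $K$ is a parallelohedron if it tiles $\R^d$ by homothets whose ratios lie in a fixed interval $[\alpha,\beta]$ with $0<\alpha\le\beta<\infty$. Soltan's survey \cite{Sol} discusses this and related topics. Our second theorem is a local statement which needs neither bound. We write $B_R$ for a closed ball of radius $R$.

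\begin{theorem}\label{main2}
Let $K\subset\R^d$ be a convex body which is not a parallelohedron. There is a constant $C=C(K)$ with the following property. Whenever finitely many homothets $r_iK+t_i$ with pairwise disjoint interiors cover a ball $B_R$, those contained in the concentric ball $B_{R/2}$ satisfy
\[
\sum r_i^{\,d-1}\le C R^{d-1}.
\]
\end{theorem}

\begin{corollary}\label{cor}
Suppose that $K$ has a locally finite tiling of $\R^d$ by homothets. Suppose also that for every $\delta>0$ there is a ball $B_R$, with any center and radius, which meets only tiles of ratio at most $\delta R$. Then $K$ is a parallelohedron. In particular, this holds if the ratios are bounded above, or if they are $o(\rho)$, where $\rho$ is the distance of the tile from the origin.
\end{corollary}

We do not settle the case in which the ratios grow linearly with $\rho$.

The rest of the paper is arranged as follows. Section \ref{prelim} collects the classical theorems that we use and describes the boundary operators. Sections \ref{mainproof} and \ref{homothets} contain the proofs of Theorems \ref{main} and \ref{main2}. In Section \ref{contact} we give a further equivalent condition for tiling, in terms of contact area, and Section \ref{open} lists some open questions.

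\section{Definitions and preliminaries}\label{prelim}

A {\bf convex body} is a compact convex set with nonempty interior. We assume $d\ge2$, since the case $d=1$ is trivial. Two bodies {\bf overlap} if their interiors meet. For a compact convex set $P$ and a unit vector $u$, we let $P^u$ be the set of points of $P$ at which $\langle\,\cdot\,,u\rangle$ is largest. A {\bf facet} of a convex body is such a set of dimension $d-1$, and a {\bf ridge} of a polytope is a face of dimension $d-2$. We write $V^k$ for $k$-dimensional volume, $\kappa_k$ for the volume of the unit ball in $\R^k$, and $\sigma^k_A$ for the restriction of $V^k$ to a set $A$. In particular, $\sigma^k_A=0$ if $A$ is convex and $\dim A<k$.

Let $K$ be a centrally symmetric polytope with centrally symmetric facets, and let $G$ be a ridge. The facets parallel to $G$ form the {\bf belt} of $G$. Under the orthogonal projection along $G$, they correspond bijectively to the edges of the image of $K$, which is a centrally symmetric polygon.

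We use two classical results, both of which can be found in \cite{Gru}.

\begin{theorem}[Minkowski \cite{Min}]\label{Mink}
A convex polytope of dimension at least two is determined, up to translation, by the outer normals and the volumes of its facets.
\end{theorem}

\begin{theorem}[Venkov \cite{Ven}, McMullen \cite{McM}]\label{VM}
A convex body tiles $\R^d$ by translations if and only if it is a centrally symmetric polytope, its facets are centrally symmetric, and each of its belts consists of four or six facets. In that case it also tiles with a lattice.
\end{theorem}

We next recall the boundary operators of \cite{GRS}, written here as signed measures. By a {\bf frame} $\Gn$ we mean a unit vector $u$, or a pair $(u,v)$ of orthogonal unit vectors. For a $d$-dimensional convex polytope $P$ we put
\[
\partial_uP=\sigma^{d-1}_{P^u}-\sigma^{d-1}_{P^{-u}},
\qquad
\partial_{u,v}P=\sum_{\epsilon,\eta=\pm1}\epsilon\eta\;\sigma^{d-2}_{(P^{\epsilon u})^{\eta v}} .
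\]
If $P^{\epsilon u}$ is not a facet, then its two terms in the second sum either vanish or cancel. We let $b_\Gn(P)$ be the total mass of $\partial_\Gn P$. These numbers are Hadwiger's translational invariants \cite{Had}. If the frame has $j$ vectors, then
\[
b_\Gn(rP+t)=r^{d-j}\,b_\Gn(P)\qquad(r>0).
\]
The same notation applies to $(d-1)$-dimensional polytopes inside a hyperplane orthogonal to $u$. Thus, when $P^u$ and $P^{-u}$ are facets,
\begin{equation}\label{iterate}
b_{u,v}(P)=b_v(P^u)-b_v(P^{-u}).
\end{equation}

The next two lemmas are versions of arguments in \cite{GRS}. We include the short proofs, because we need the first one on an arbitrary open set.

\begin{lemma}\label{boundary}
Let $P_1,\dots,P_N$ be $d$-dimensional convex polytopes, and let $c_1,\dots,c_N$ be real numbers. If $\sum c_i1_{P_i}$ is equal to a constant almost everywhere in an open set $U$, then $\sum c_i\,\partial_\Gn P_i=0$ in $U$, for every frame $\Gn$.
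\end{lemma}

\begin{proof}
Fix a hyperplane $H$ orthogonal to $u$. Almost every point $x\in H\cap U$ lies on no facet hyperplane of any $P_i$, except possibly $H$ itself. Near such a point, $\sum c_i1_{P_i}$ is constant on each side of $H$, and the difference of its two values is
\[
\sum_i c_i\left(1_{P_i^u}(x)-1_{P_i^{-u}}(x)\right).
\]
This difference is zero by hypothesis, which proves the lemma for the frame $u$. The same argument is valid in dimension one.

We have also shown that a combination of indicator functions of $(d-1)$-dimensional polytopes vanishes almost everywhere in $H\cap U$. Applying the first part inside $H$, with the vector $v$, proves the lemma for the frame $(u,v)$.
\end{proof}

\begin{lemma}\label{criterion}
If $K$ is a convex polytope and $b_\Gn(K)=0$ for every frame $\Gn$, then $K$ and all of its facets are centrally symmetric.
\end{lemma}

\begin{proof}
The equations $b_u(K)=0$ say that $K$ and $-K$ have the same facet normals and facet volumes. By Theorem \ref{Mink} we may translate $K$ so that $K=-K$.

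For a facet $F=K^u$ we now have $K^{-u}=-F$, and $b_v(-F)=-b_v(F)$. So (\ref{iterate}) gives $2b_v(F)=0$ for every $v$ orthogonal to $u$. If $d\ge3$, then Theorem \ref{Mink} shows that $F$ is centrally symmetric. If $d=2$, then $F$ is a segment.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{mainproof}

We begin with an elementary lemma.

\begin{lemma}\label{polytope}
If a convex body $K$ is surrounded by convex bodies $K_1,\dots,K_N$, then $K$ is a polytope. Moreover, each facet $F$ of $K$ is the union of those sets $F\cap K_i$ which have dimension $d-1$.
\end{lemma}

\begin{proof}
For each $i$ choose a hyperplane $H_i$ that separates $K$ from $K_i$. Then $K\cap K_i\subset H_i$, so these hyperplanes cover $\partial K$. If $x\notin K$, then a segment from an interior point of $K$ to $x$ crosses $\partial K$, and hence some $H_i$, before it reaches $x$. Therefore $K$ is the intersection of $N$ half-spaces.

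The sets $F\cap K_i$ are closed and convex, and they cover $F$. Those of dimension less than $d-1$ are nowhere dense in $F$, so the others already cover $F$.
\end{proof}

The following lemma replaces the count over a large region. The neighbors of $K$ cut a facet into pieces, and we move each piece to the opposite facet of $K$. The point is that the pieces still do not overlap after they are moved. This is a pigeonhole argument of the kind that goes back to Blichfeldt.

\begin{lemma}\label{injection}
Let $K$ be a convex body, and suppose that no two of $K,K+t_1,\dots,K+t_N$ overlap. Let $F=K^u$ be a facet, and let $I$ be the set of indices $i$ for which $C_i=F\cap(K+t_i)$ has dimension $d-1$. Then:
\begin{enumerate}
\item[(a)] the sets $C_i$, for $i\in I$, have pairwise disjoint relative interiors;
\item[(b)] the sets $C_i-t_i$, for $i\in I$, lie in $K^{-u}$ and have pairwise disjoint relative interiors.
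\end{enumerate}
In particular, $\sum_{i\in I}V^{d-1}(C_i)\le V^{d-1}(K^{-u})$.
\end{lemma}

\begin{proof}
If $z$ is in the relative interior of a facet with outer normal $w$, then $z-\varepsilon w$ is an interior point of the body for all small $\varepsilon>0$. Consequently:
\begin{quote}
$(*)$\quad two convex bodies overlap whenever they have facets with the same outer normal whose relative interiors meet.
\end{quote}

Let $i\in I$. A hyperplane separating $K$ from $K+t_i$ contains $C_i$, so it is the hyperplane of $F$. Hence $K^{-u}$ is a facet, and $C_i\subset K^{-u}+t_i$. Now let $i,j\in I$ be distinct.

A common relative interior point of $C_i$ and $C_j$ would lie in the relative interiors of $K^{-u}+t_i$ and $K^{-u}+t_j$. By $(*)$, the bodies $K+t_i$ and $K+t_j$ would then overlap. This proves (a).

Next suppose that $y$ is a common relative interior point of $C_i-t_i$ and $C_j-t_j$. Then both $y+t_i$ and $y+t_j$ are in the relative interior of $F$. The point
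\[
z=(y+t_j)+t_i=(y+t_i)+t_j
\]
therefore lies in the relative interior of $F+t_i$, and also in that of $F+t_j$. These are the facets of $K+t_i$ and $K+t_j$ with outer normal $u$. By $(*)$ these two bodies overlap, which is a contradiction. This proves (b).
\end{proof}

The last ingredient is the classical count of angles around a ridge, as in \cite{Ven,McM}. We check that it needs only a covering of the boundary, and that it applies to homothets as well as to translates.

\begin{lemma}\label{belts}
Let $K$ be a centrally symmetric polytope with centrally symmetric facets. If $K$ is surrounded by homothets $K_1,\dots,K_N$ of itself, then every belt of $K$ has four or six facets.
\end{lemma}

\begin{proof}
We may assume that $K=-K$. Let $G$ be a ridge, let $\pi$ be the orthogonal projection along $G$, and let $Q=\pi(K)$ have $2m$ edges. Let $w_0,w_1,w_2$ be consecutive vertices of $Q$ with $w_1=\pi(G)$, and let $\alpha_0,\alpha_1,\alpha_2$ be their exterior angles. The two facets $F$ and $F'$ which contain $G$ project onto $[w_0,w_1]$ and $[w_1,w_2]$, respectively.

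Choose a point $x$ in the relative interior of $G$ such that every facet hyperplane of $K,K_1,\dots,K_N$ which passes through $x$ contains $G$. For each of these bodies that contains $x$, the tangent cone at $x$ is then invariant under translations parallel to $G$. It is therefore the preimage under $\pi$ of the tangent cone at $\pi(x)$ of the projected polygon. Since the bodies do not overlap, these planar cones do not overlap either. The cone of $Q$ has angle $\pi-\alpha_1$.

By Lemma \ref{polytope}, there is an $i$ such that $F\cap K_i$ contains $x$ and has dimension $d-1$. The hyperplane of $F$ separates $K_i$ from $K$, and the planar cone of $K_i$ contains the direction $w_0-w_1$. Now $\pi(K_i)$ is a homothet of $Q$, and $\pi(x)$ lies on the edge of $\pi(K_i)$ that corresponds to $[-w_0,-w_1]$. As this edge extends from $\pi(x)$ in the direction $w_0-w_1$, the point $\pi(x)$ is either interior to the edge or is the vertex corresponding to $-w_0$. In both cases the cone of $\pi(K_i)$ has angle at least $\pi-\alpha_0$.

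In the same way, $F'$ gives a body $K_j$ whose planar cone contains the direction $w_2-w_1$ and has angle at least $\pi-\alpha_2$. We have $i\ne j$, because a convex cone containing both directions would contain the cone of $Q$. Adding the three angles, we get
\[
(\pi-\alpha_0)+(\pi-\alpha_1)+(\pi-\alpha_2)\le2\pi,
\]
so that $\alpha_0+\alpha_1+\alpha_2\ge\pi$. But the exterior angles of $Q$ are positive, and any $m$ consecutive ones add up to $\pi$. Hence $m\le3$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Suppose that $K$ is surrounded by $K+t_1,\dots,K+t_N$. By Lemma \ref{polytope}, $K$ is a polytope, and each facet $F=K^u$ is the union of the sets $C_i$, $i\in I$, of Lemma \ref{injection}. That lemma gives
\[
V^{d-1}(K^u)=\sum_{i\in I}V^{d-1}(C_i)\le V^{d-1}(K^{-u}).
\]
In particular, $K^{-u}$ is a facet. It is also covered by neighbors of $K$, so the reverse inequality holds as well. Thus $b_u(K)=0$.

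Since equality holds, the sets $C_i-t_i$ fill $K^{-u}$. So, almost everywhere in the respective hyperplanes,
\[
1_{K^u}=\sum_{i\in I}1_{C_i}
\qquad\text{and}\qquad
1_{K^{-u}}=\sum_{i\in I}1_{C_i-t_i}.
\]
We apply Lemma \ref{boundary} inside these two hyperplanes and take total masses. For every unit vector $v$ orthogonal to $u$, this gives
\[
b_v(K^u)=\sum_{i\in I}b_v(C_i)=\sum_{i\in I}b_v(C_i-t_i)=b_v(K^{-u}).
\]
By (\ref{iterate}) we have $b_{u,v}(K)=0$. If neither $K^u$ nor $K^{-u}$ is a facet, then $b_u(K)$ and $b_{u,v}(K)$ vanish trivially.

Lemma \ref{criterion} now shows that $K$ and its facets are centrally symmetric, and Lemma \ref{belts} shows that every belt has four or six facets. By Theorem \ref{VM}, $K$ tiles $\R^d$ with a lattice.
\end{proof}

\section{Proof of Theorem \ref{main2}}\label{homothets}

We first explain why a different argument is needed. Let $K$ be an equiangular hexagon whose sides have lengths $a$ and $b$ alternately, where $a\ne b$. Opposite sides are parallel but have different lengths, so $K$ is not a parallelohedron. Along each side, attach the homothet of ratio $a/b$ or $b/a$ whose opposite side matches that side exactly. Two consecutive neighbors are separated by a line through their common vertex. If $a/b$ is close to $1$, then the other pairs of neighbors are disjoint, as they are for the regular hexagon. So $K$ is surrounded by homothets.

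We therefore return to the averaging method of \cite{GRS}. Counting tiles in concentric balls is no longer enough, because very many small tiles may gather near the bounding sphere. We use instead a power of a cutoff function together with the Cauchy--Schwarz inequality, as in the proof of Caccioppoli's inequality.

\begin{proof}[Proof of Theorem \ref{main2}]
After rescaling and translating, we may assume that $K$ has diameter $1$, that $R=1$, and that the balls are centered at the origin. Put $P_i=r_iK+t_i$, and discard the tiles that do not meet $B_1$.

If no tile lies in $B_{1/2}$, there is nothing to prove. Otherwise, such a tile is surrounded by the other tiles, so $K$ is a polytope by Lemma \ref{polytope}. If all the numbers $b_\Gn(K)$ were zero, then Lemmas \ref{criterion} and \ref{belts} and Theorem \ref{VM} would make $K$ a parallelohedron. So we may fix a frame $\Gn$, depending only on $K$, with
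\[
b:=b_\Gn(K)\ne0 .
\]
Let $j\in\{1,2\}$ be the number of vectors in $\Gn$, and let $k=d-j$. Let $A$ be the total variation of $\partial_\Gn K$, and put $W=2^d\kappa_d/V^d(K)$.

Call a tile small if $r_i\le1$, and large otherwise. The small tiles lie in $B_2$, so
\begin{equation}\label{volume}
\sum_{\text{small}}r_i^{\,d}\le W .
\end{equation}
If we shrink a large tile towards one of its points in $B_1$, we obtain a translate of $K$ that lies both in the tile and in $B_2$. Hence there are at most $W$ large tiles. For each of them, $\partial_\Gn P_i$ is a signed sum of at most four measures, and each of these is $k$-dimensional volume on part of a $k$-dimensional plane. The large tiles therefore have total variation at most $M:=4\kappa_kW$ in $B_1$.

Let $\psi(x)=\max(1-|x|,0)$. Since $\sum1_{P_i}=1$ almost everywhere in the open unit ball, Lemma \ref{boundary} gives
\begin{equation}\label{zero}
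\sum_i\int\psi^j\,d(\partial_\Gn P_i)=0 .
\end{equation}
For a small tile, let $\psi_i$ be the maximum of $\psi$ on $P_i$. This tile has diameter $r_i$, so $|\psi^j-\psi_i^j|\le j\psi_i^{j-1}r_i$ on $P_i$, where we read $\psi_i^0$ as $1$. The measure $\partial_\Gn P_i$ has total mass $b\,r_i^k$ and total variation $A\,r_i^k$. Therefore
\[
\left|\int\psi^j\,d(\partial_\Gn P_i)-b\,r_i^k\psi_i^j\right|\le jA\,r_i^{k+1}\psi_i^{j-1}.
\]
We put $S=\sum_{\text{small}}r_i^k\psi_i^j$ and sum over the small tiles. Using (\ref{zero}), we obtain
\begin{equation}\label{key}
|b|\,S\le M+jA\sum_{\text{small}}r_i^{k+1}\psi_i^{j-1}.
\end{equation}

If $j=1$, then $k+1=d$, and (\ref{volume}) turns (\ref{key}) into $|b|S\le M+AW$.

If $j=2$, then $k+2=d$, and the Cauchy--Schwarz inequality gives
\[
\sum_{\text{small}}r_i^{k+1}\psi_i
\le\Big(\sum_{\text{small}}r_i^k\psi_i^2\Big)^{1/2}\Big(\sum_{\text{small}}r_i^{\,d}\Big)^{1/2}
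\le(SW)^{1/2}.
\]
So in this case $|b|S\le M+2A(SW)^{1/2}$.

In both cases $S$ is bounded by a constant that depends only on $K$. Finally, a tile contained in $B_{1/2}$ has $r_i\le1$ and $\psi_i\ge1/2$. Since $k\le d-1$, it follows that
\[
\sum_{P_i\subset B_{1/2}}r_i^{\,d-1}\le\sum_{P_i\subset B_{1/2}}r_i^{\,k}\le4S,
\]
which completes the proof.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
We may assume that $K$ has diameter $1$. Let $\delta\le1/4$, and let $B_R$ meet only tiles of ratio at most $\delta R$. By local finiteness, $B_R$ is covered by finitely many tiles. The tiles that meet $B_{R/4}$ cover it and lie in $B_{R/2}$. Summing over these tiles, we get
\[
\sum r_i^{\,d-1}\ge\frac1{\delta R}\sum r_i^{\,d}\ge\frac{\kappa_d}{4^d\,V^d(K)}\cdot\frac{R^{d-1}}{\delta}.
\]
For small $\delta$ this contradicts Theorem \ref{main2}, unless $K$ is a parallelohedron. For the last statement of the corollary, take large balls centered at the origin.
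\end{proof}

\begin{remark}
The property in Theorem \ref{main2} characterizes the convex bodies that are not parallelohedra. Indeed, a tiling by translates of $rK$ makes the sum grow like $R^d/r$ as $r\to0$.
\end{remark}

\section{Another equivalent condition for tiling, using contact area}\label{contact}

Lemma \ref{injection} also gives information when the boundary is only partly covered. In a packing by translates of $K$ which includes $K$ itself, the {\bf contact area} of $K$ is the $(d-1)$-dimensional measure of the part of $\partial K$ that is covered by the other translates. Let $c(K)$ be the supremum of the contact area over all such packings.

\begin{theorem}
For every convex body $K$, the supremum $c(K)$ is attained, and
\[
c(K)\le\sum_u\min\left\{V^{d-1}(K^u),\,V^{d-1}(K^{-u})\right\},
\]
where $u$ runs over the outer normals of the facets of $K$. Moreover, $K$ tiles $\R^d$ by translations if and only if $c(K)$ equals the surface area of $K$.
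\end{theorem}

\begin{proof}
A comparison of volumes bounds the number of translates that can touch $K$ in a packing. Each of them meets $K$ in a convex subset of a supporting hyperplane, and this subset has measure zero unless it is a $(d-1)$-dimensional part of a facet. By Lemma \ref{injection}, the parts lying in $K^u$ have total measure at most $V^{d-1}(K^u)$, and also at most $V^{d-1}(K^{-u})$. This proves the inequality.

Now take a sequence of packings whose contact areas tend to $c(K)$, and keep only the translates that touch $K$. After passing to a subsequence, we may assume that their number is constant and that their translation vectors converge. The limit is again a packing. A point of $\partial K$ that is covered in infinitely many of the packings is covered in the limit. By Fatou's lemma, applied to the uncovered sets, the limit has contact area at least $c(K)$. So the supremum is attained.

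If $c(K)$ equals the surface area, then in an optimal packing the covered part of $\partial K$ is closed and has full measure. It is therefore all of $\partial K$, and Theorem \ref{main} shows that $K$ tiles. Conversely, in a tiling the whole boundary of each tile is covered by the other tiles.
\end{proof}

In other words, if $K$ is not a parallelohedron, then in every packing by translates of $K$, every member leaves a definite proportion of its boundary untouched.

\section{Some open questions}\label{open}

We close with some questions that our arguments do not answer.

\medskip\noindent
1. \ Is every convex body that has a locally finite tiling by homothets a parallelohedron, with no assumption on the ratios?

\medskip
By Corollary \ref{cor}, in a counterexample there would be a constant $c>0$ such that every ball of radius $R$ meets a tile of ratio at least $cR$.

\medskip\noindent
2. \ Suppose that $K$ is surrounded by homothets whose ratios are all at least $1$. Must $K$ be a parallelohedron?

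\medskip
The hexagon of Section \ref{homothets} uses ratios on both sides of $1$. A positive answer would settle the first question for every tiling that has a smallest tile.

\medskip\noindent
3. \ Suppose that finitely many translates of $K$, including $K$ itself, cover almost every point of a neighborhood of $K$ exactly $k$ times, and almost every point of $\R^d$ at most $k$ times. For which $k$ does it follow that $K$ is centrally symmetric?

\medskip\noindent
4. \ Find an explicit lower bound for the untouched area in Section \ref{contact}, in terms of the distance from $K$ to the nearest parallelohedron.

\begin{thebibliography}{99}

\bibitem{BS} B. Ba\v{s}i\'c and A. Slivkov\'a, \emph{Asymptotical unboundedness of the Heesch number in $\mathbb E^d$ for $d\to\infty$}, Discrete Comput. Geom. 67 (2022).

\bibitem{BN} D. Beauquier and M. Nivat, \emph{On translating one polyomino to tile the plane}, Discrete Comput. Geom. 6 (1991), 575--592.

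\bibitem{DL} E. D. Demaine and S. Langerman, \emph{Tiling 3D space by (translates of) a single polycube is undecidable}, arXiv:2610.12392.

\bibitem{GRS} N. Gravin, S. Robins and D. Shiryaev, \emph{Translational tilings by a polytope, with multiplicity}, Combinatorica 32 (2012), 629--649.

\bibitem{Gro} H. Groemer, \emph{\"Uber die Zerlegung des Raumes in homothetische konvexe K\"orper}, Monatsh. Math. 68 (1964), 21--32.

\bibitem{Gru} P. M. Gruber, \emph{Convex and Discrete Geometry}, Springer, 2007.

\bibitem{Had} H. Hadwiger, \emph{Vorlesungen \"uber Inhalt, Oberfl\"ache und Isoperimetrie}, Springer, 1957.

\bibitem{Hee} H. Heesch, \emph{Regul\"ares Parkettierungsproblem}, Westdeutscher Verlag, 1968.

\bibitem{KLM} M. N. Kolountzakis, N. Lev and M. Matolcsi, \emph{Spectral sets and weak tiling}, Sampl. Theory Signal Process. Data Anal. 21 (2023).

\bibitem{L
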